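\documentclass{article}

\usepackage{amssymb}
\usepackage{mathrsfs}

\begin{document}

\newtheorem{thm}{Theorem}
\newtheorem{definition}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\qed}{\hfill \mbox{\raggedright \rule{.1in}{.1in}}}

\title{A short proof of strong accessibility for hyperbolic groups with no 2-torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By contracting edges in a Rips complex, we give a short proof that Swarup's Strong Accessibility Conjecture holds for every hyperbolic group with no 2-torsion.
\end{abstract}

Cutting a 3-manifold alternately along disks and annuli has an analogue for groups, which is the subject of a conjecture of Swarup.
\\

\noindent {\bf Swarup's Strong Accessibility Conjecture} {\it
Starting from a hyperbolic group, pass repeatedly to the vertex groups of maximal decompositions, taken alternately over finite and over two-ended subgroups. However the decompositions are chosen, after finitely many steps none of the groups obtained splits over a finite or two-ended subgroup.
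} \\

Theorem \ref{main} below is this statement for groups with no 2-torsion. It is the main theorem of Vavrichek's paper \cite{Vav}, where it is derived, using Stallings folds, from a result of Delzant and Potyagailo \cite{DP}. Louder and Touikan \cite{LT} later found an error in the argument of \cite{DP}, and proved that slender JSJ hierarchies are finite for a class of groups that includes all hyperbolic groups virtually without 2-torsion. Hill \cite{Hill} has written an account of their proof, which is the closest earlier work to ours.

In that proof, a 2-complex is resolved along Dunwoody tracks at each step. A group in the hierarchy then inherits an auxiliary hierarchy, with complexes attached to its terminal groups. These auxiliary hierarchies have to be passed from level to level, bounded in height, and finally compared with the JSJ hierarchy. Our simplification is to let each group in the hierarchy act on a quotient of one fixed complex, obtained just by contracting edges. Such a quotient is automatically simply connected. It may have cut vertices, and we do not ask that it be cocompact; neither point turns out to matter. As a result we need no tracks, folds or JSJ decompositions, and there are no auxiliary hierarchies to pass down.

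Several ideas are borrowed. Mapping a complex to a tree together with its ends, and following each triangle to its center, comes from \cite{DP}, which builds on \cite{Dun}. Lemmas \ref{stable} and \ref{wheel}, and the graph $\Lambda$ in Lemma \ref{blocks}, adapt the argument with stable pairs of triangles and cones in \cite{LT}. Our way of indexing a hierarchy, and the proof of Lemma \ref{elem}(1), follow \cite{Hill}. Lemma \ref{rigid} is a form of the observation of Rips and Sela \cite{RS} that ellipticity is a symmetric relation on cyclic splittings of a one-ended group; see also \cite{GL}. All of these lemmas are proved below.
\\

We first fix terminology. Groups act on simplicial trees without inversions, and $H_x$ denotes the stabilizer of $x$ in $H$. A group is {\it elliptic} in a tree if it fixes a vertex. An $H$-tree is {\it minimal} if it has no proper invariant subtree, and is {\it over} a family $\mathscr{C}$ if its edge stabilizers lie in $\mathscr{C}$. A {\it proper splitting} of $H$ is a minimal $H$-tree with exactly one orbit of edges. If there is none over $\mathscr{C}$, then $H$ is {\it unsplittable} over $\mathscr{C}$. We call a group {\it elementary} if it is finite or two-ended, that is, virtually cyclic, and we call an $H$-tree {\it elementary} if its edge stabilizers are.

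We use the following standard facts freely (see \cite{Ser}, \cite{ScW}, \cite{GL}). A group with an elliptic subgroup of finite index is elliptic. A finitely generated group that is not elliptic contains a hyperbolic element. If a group contains a hyperbolic element, the union of the axes of all such elements is its unique minimal subtree. Collapsing all but one orbit of edges of a minimal tree gives a proper splitting; hence, if $H$ is unsplittable over finite subgroups, then every edge of a minimal $H$-tree has infinite stabilizer. Every two-ended group has a proper splitting over a finite subgroup.

As in \cite{Vav}, a minimal $H$-tree $T$ over $\mathscr{C}$ is a {\it maximal decomposition} if it has no proper refinement over $\mathscr{C}$. Here a refinement is proper if each new edge either has both endpoints in one orbit, or has a stabilizer strictly smaller than those of both endpoints. When $H$ is unsplittable over $\mathscr{C}$, we take $T$ to be a point. We need only one consequence of maximality:

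\begin{itemize}
\item[(M)] For no vertex $v$ of $T$ does $H_v$ have a proper splitting over $\mathscr{C}$ in which the stabilizers of all edges at $v$ are elliptic.
\end{itemize}

\noindent Indeed, replacing $v$ equivariantly by the tree of such a splitting would give a proper refinement. Finite groups are always elliptic, so (M) shows that the vertex groups of a maximal decomposition over finite subgroups are unsplittable over finite subgroups.

We also need three classical facts about a hyperbolic group $G$.

\begin{itemize}
\item[(H1)] $G$ acts on a simply connected simplicial complex $X$ of dimension at most two, freely on the vertices and with finitely many orbits of simplices. One may take the 2-skeleton of a Rips complex \cite[III.$\Gamma$.3.21]{BH}.
\item[(H2)] A subgroup of $G$ is elementary or contains a free group of rank two \cite[Chapter 8, Theorem 37]{GH}.
\item[(H3)] In a decomposition of $G$ over quasiconvex subgroups, and in particular over elementary ones, the vertex groups are quasiconvex, hence hyperbolic \cite[Proposition 1.2]{Bow}.
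\end{itemize}

The hypothesis on 2-torsion enters only through the second part of our first lemma.

\begin{lem} \label{elem}
Let $G$ be a hyperbolic group with no 2-torsion.
\begin{enumerate}
\item Every ascending sequence of elementary subgroups of $G$ is eventually constant.
\item An elementary subgroup $C$ of $G$ that acts on a tree fixes a vertex or an end.
\end{enumerate}
\end{lem}

\noindent {\bf Proof} The union of a sequence as in (1) contains no free group of rank two. By (H2) it is elementary, hence finitely generated, and so it equals one of the terms.

For (2), suppose that $C$ is not elliptic, and let $\langle c \rangle$ be a normal cyclic subgroup of finite index. Then $c$ is hyperbolic and $C$ preserves its axis. If $g \in C$ exchanged the ends of the axis, it would fix a point. Some positive power of $g$ lies in $\langle c \rangle$, and that power would then be trivial. Thus $g$ would have finite order, which would be even because $g$ exchanges two ends. As there is no 2-torsion, $C$ fixes both ends of the axis. \qed
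\\

The next lemma lets us compare a maximal decomposition with an arbitrary elementary tree.

\begin{lem} \label{rigid}
Let $K \subset H$ be finitely generated groups, both unsplittable over finite subgroups. Suppose that $K$ fixes a vertex $v$ of a maximal decomposition $T$ of $H$ over two-ended subgroups. Then $K$ is elliptic in every elementary $H$-tree $S$.
\end{lem}

\noindent {\bf Proof} Suppose not, and let $s$ be an edge of $S$ on the axis of a hyperbolic element $k \in K$. Then $K_s$ is infinite, so it has finite index in $H_s$, and $H_s$ is elliptic in $T$. Collapse all edges of $S$ outside the orbit $Hs$. The element $k$ remains hyperbolic, and now every edge stabilizer of $S$ is elliptic in $T$.

We claim that, conversely, every edge stabilizer of $T$ is elliptic in $S$. Choose equivariantly, for each edge $d$ of $S$, a vertex $p_d$ of $T$ fixed by $H_d$. In $S \times T$, the trees $\{u\} \times T$, for $u$ a vertex of $S$, are joined by the edges $d \times \{p_d\}$ into an $H$-tree. Its minimal subtree projects onto $T$, because $T$ is minimal. So for each edge $e$ of $T$, this subtree contains an edge $\{u\} \times e$. The stabilizer $H_u \cap H_e$ of that edge is infinite, since $H$ is unsplittable over finite subgroups. It therefore has finite index in $H_e$, which proves the claim.

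Now take the minimal $H_v$-subtree of $S$, which contains the axis of $k$, and collapse its edges outside $H_v s$. We get a proper splitting of $H_v$ over the two-ended group $H_v \cap H_s$. By the claim, the stabilizers of the edges at $v$ are elliptic in it, contradicting (M). \qed
\\

We next describe how a simply connected complex breaks into pieces.

\begin{definition}
Let $Y$ be a simplicial complex. A {\rm wheel} in $Y$ is a cyclic sequence of triangles $t_i = x a_i a_{i+1}$, with $i \in \mathbb{Z}/k$, where $k \geq 3$ and the vertices $x, a_1, \ldots, a_k$ are distinct. The edges $xa_i$ are its {\rm spokes}. A {\rm block} of $Y$ is a class of the equivalence relation on triangles generated by lying in a common wheel.
\end{definition}

If $E$ is a set of edges of $Y$, the {\it contraction} $Y/E$ is the simplicial complex whose vertices are the components of the graph $Y^{(0)} \cup E$, and whose simplices are the images of the vertex sets of simplices of $Y$. Every edge loop in $Y/E$ is the image of one in $Y$: lift its edges one at a time and join the lifts by paths in $E$. Hence {\it a contraction of a simply connected complex is simply connected}.

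\begin{lem} \label{blocks}
Let $H$ act, with elementary vertex stabilizers, on a simply connected simplicial complex $Y$ of dimension at most two. Let $L \subset K \subset H$ be subgroups such that $K$ is elliptic in every elementary $H$-tree, and $L$ is elliptic in every elementary $K$-tree. Then $L$ is elementary or preserves a block of $Y$.
\end{lem}

\noindent {\bf Proof} The stabilizer of an edge of $Y$ is elementary, since a subgroup of index at most two fixes a vertex. In the barycentric subdivision $Y'$, let $D$ be the graph spanned by the barycenters of the edges and triangles of $Y$. Then $Y'$ is obtained from $D$ by coning off, for each vertex $x$ of $Y$, the subgraph $D_x$ spanned by the edges and triangles containing $x$.

Contracting all edges of $D$ turns $Y'$ into a simply connected graph, each edge of which joins a vertex of $Y$ to a component of $D$. This is an elementary $H$-tree, so $K$ is elliptic in it. If $K$ fixes a vertex of $Y$, then $L$ is elementary. We may thus assume that $K$ preserves a component $\Delta$ of $D$.

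Let $\Lambda$ be the bipartite graph whose vertices are the edges and the blocks of $Y$, with $e$ joined to $B$ when $e$ is a side of a triangle in $B$. Sending each triangle to its block defines a map $q : D \to \Lambda$. The triangles of a block $B$ and their sides span a connected subgraph $D_B$ of $D$, which $q$ maps into the star of $B$. This star is a tree, so any path $e, B, e'$ in $\Lambda$ is homotopic, relative to its endpoints, to the image of a path in $D_B$ from $e$ to $e'$. Thus $q_* : H_1(D) \to H_1(\Lambda)$ is onto.

On the other hand, $H_1(Y') = 0$, so by the Mayer--Vietoris sequence $H_1(D)$ is generated by the embedded cycles in the graphs $D_x$. Such a cycle runs around a wheel, and so lies in some $D_B$. Hence $q_* = 0$, and $\Lambda$ is a forest.

It follows that $q(\Delta)$ is a $K$-tree. It is elementary, because each of its edge stabilizers preserves an edge of $Y$. So $L$ fixes one of its vertices, and therefore preserves an edge or a block of $Y$. In the first case $L$ is elementary. \qed
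\\

From now on, fix a hyperbolic group $G$ with no 2-torsion, and a choice of decompositions as in the conjecture. We record them in a rooted tree with a $G$-action, whose vertices we call {\it nodes}. The root has level $0$. Each node $w$ carries the chosen maximal decomposition $T_w$ of its stabilizer $G_w$, which is over finite subgroups if the level of $w$ is even, and over two-ended subgroups if it is odd. The children of $w$ are the vertices of $T_w$. The tree $T_w$ is specified for one node in each orbit and carried to the others by $G$. A {\it branch} is an infinite path of nodes descending from the root.

If $T_w$ is a point then $w$ has a single child, with the same stabilizer, so there are nodes at every level. Each $G_w$ is finitely generated by (H3). At odd levels, $G_w$ is unsplittable over finite subgroups by (M).

We now come to the main construction. To each node $w$ we attach a simply connected quotient $X_w$ of the complex $X$ in (H1), on which $G_w$ acts with elementary vertex stabilizers. At the root we take $X$ itself. Given $X_w$, use Lemma \ref{elem}(2) on each orbit of vertices to choose a $G_w$-equivariant map
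$$f_w : X_w^{(0)} \to T_w^{(0)} \cup \partial T_w,$$
where $\partial T_w$ is the set of ends. Let $v$ be a vertex of $T_w$. Each edge at $v$ determines a {\it direction} at $v$, namely the set of vertices and ends reached from $v$ by a geodesic starting with that edge. Define
$$X_v = X_w / E_v,$$
where $E_v$ is the set of edges $xy$ of $X_w$ such that $f_w(x)$ and $f_w(y)$ lie in the same direction at $v$.

Then $X_v$ is simply connected, and $G_v$ acts on it. A vertex of $X_v$ is either a single vertex $x$ of $X_w$ with $f_w(x) = v$, or a set of vertices that $f_w$ sends into one direction at $v$. Its stabilizer in $G_v$ accordingly fixes $x$ or an edge of $T_w$, and so is elementary. This completes the inductive step. We choose $f_w$ for one node in each orbit and carry it to the others by $G$, so that the whole construction is $G$-equivariant.

Let $u$ be $w$ or a descendant of $w$. A simplex of $X_w$ {\it survives} at $u$ if its vertices have distinct images in $X_u$. It survives {\it along} a branch through $w$ if it survives at all later nodes of that branch. An edge of $X_w$ survives at a child $v$ exactly when it is not in $E_v$. So a triangle $xyz$ of $X_w$ survives at $v$ exactly when no two of $f_w(x)$, $f_w(y)$, $f_w(z)$ lie in the same direction at $v$. This gives:

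\begin{itemize}
\item[$(*)$] If two of $f_w(x)$, $f_w(y)$, $f_w(z)$ are the same end, then $xyz$ survives at no child of $w$. Otherwise it survives at exactly one child, the median of these three points.
\end{itemize}

\noindent In particular, a triangle survives along at most one branch.

\begin{lem} \label{stable}
There is an $N$ such that the following hold for every node $w$ of level at least $N$.
\begin{enumerate}
\item Every triangle of $X_w$ survives along a branch.
\item If $e$ and $e'$ are distinct edges of $X_w$, and each is a side of a triangle surviving along the same branch $\beta$, then $e$ and $e'$ have distinct images in $X_u$ for every later node $u$ of $\beta$.
\end{enumerate}
\end{lem}

\noindent {\bf Proof} By $(*)$, the nodes at which a triangle of $X$ survives form a finite or infinite path from the root. There are finitely many orbits of triangles in $X$, so the finite paths have bounded length. Since every triangle of $X_w$ is the image of a triangle of $X$, (1) holds for large $N$.

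For (2), let $\Sigma_n$ be the $G$-set of pairs $(\beta, e)$ such that $\beta$ is a branch and, with $w$ its node of level $n$, $e$ is a side of a triangle of $X_w$ that survives along $\beta$. The stabilizer of such a pair lies in $G_w$ and preserves $e$, so it is elementary. The contractions induce equivariant maps
$$\Sigma_0 \to \Sigma_1 \to \Sigma_2 \to \cdots,$$
which are onto because every triangle of a contraction is the image of a triangle. The set $\Sigma_0$ has finitely many orbits, as each triangle of $X$ survives along at most one branch. So the number of orbits in $\Sigma_n$ is constant from some level on. Choose orbit representatives at that level. The stabilizers of their successive images form finitely many ascending sequences, which are eventually constant by Lemma \ref{elem}(1). From then on the maps $\Sigma_n \to \Sigma_{n+1}$ are bijections, and (2) follows. \qed
\\

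Beyond level $N$, a wheel cannot be broken up, because closing the gap left by some of its triangles would identify two spokes.

\begin{lem} \label{wheel}
If $w$ has level at least $N$, then all the triangles in a block of $X_w$ survive along the same branch.
\end{lem}

\noindent {\bf Proof} It is enough to treat a wheel $t_i = x a_i a_{i+1}$, $i \in \mathbb{Z}/k$. Say that it {\it persists} at a node $u$ if all its spokes survive at $u$, and the $a_i$ do not all have the same image in $X_u$. In that case $t_i$ survives at $u$ exactly when $a_i$ and $a_{i+1}$ have distinct images. So some $t_i$ survives, and the image of each spoke is a side of the image of a surviving $t_j$.

The wheel persists at $w$. Assuming that it persists at $u$, we find a child of $u$ at which it persists. Let $f$ be the composition of $X_w^{(0)} \to X_u^{(0)}$ with $f_u$. By Lemma \ref{stable}(1) and $(*)$, no two vertices of a triangle of $X_u$ are sent to the same end. Thus $f(x)$ and $f(a_i)$ are never the same end, and the $f(a_i)$ are not all the same end. The $k$ geodesics in $T_u$ from $f(x)$ to the $f(a_i)$ therefore have a last common vertex $v$.

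Since $v$ lies on each of these geodesics, every spoke survives at $v$. Suppose that the $a_i$ all had the same image in $X_v$. That image would consist of more than one vertex of $X_u$, so the $f(a_i)$ would all lie in one direction at $v$. The geodesics would then all continue beyond $v$ along the same edge, contrary to the choice of $v$. So the wheel persists at $v$.

By induction, the wheel persists at every node after $w$ of some branch $\beta$. Take $u$ so far along $\beta$ that each $t_i$ surviving at $u$ survives along $\beta$. Suppose that not every $t_i$ survives at $u$, and let $t_i, \ldots, t_{j-1}$ be a maximal run of consecutive triangles that do not. The run has between $1$ and $k-1$ terms, so the spokes $xa_i$ and $xa_j$ are distinct. They are sides of $t_{i-1}$ and $t_j$, which survive along $\beta$. But $a_i, a_{i+1}, \ldots, a_j$ have the same image in $X_u$, and hence so do these two spokes. This contradicts Lemma \ref{stable}(2), so every $t_i$ survives along $\beta$. \qed
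\\

It remains to put the lemmas together.

\begin{thm} \label{main}
Let $G$ be a hyperbolic group with no 2-torsion. Starting from $G$, pass repeatedly to the vertex groups of maximal decompositions, taken alternately over finite and over two-ended subgroups. However the decompositions are chosen, after finitely many steps all the groups obtained are unsplittable over finite and two-ended subgroups.
\end{thm}

\noindent {\bf Proof} Take $N$ as in Lemma \ref{stable}, and increase it if necessary so that it is odd. Let $u$ be any node of level $N+4$. Then $G_u$ is unsplittable over finite subgroups, and we must show that it is also unsplittable over two-ended subgroups. If $G_u$ is elementary, then it is finite and this is clear. So assume that it is not elementary.

Let $v$ and $w$ be the ancestors of $u$ at levels $N+2$ and $N$. The groups $G_u \subset G_v \subset G_w$ are finitely generated and unsplittable over finite subgroups. Moreover, $G_v$ fixes a vertex of $T_w$, and $G_u$ fixes a vertex of $T_v$. By Lemma \ref{rigid}, $G_v$ is elliptic in every elementary $G_w$-tree, and $G_u$ is elliptic in every elementary $G_v$-tree. By Lemma \ref{blocks}, $G_u$ preserves a block of $X_w$. By Lemma \ref{wheel}, the triangles of this block all survive along one branch $\beta$. Since the block determines $\beta$, the group $G_u$ fixes every node of $\beta$.

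The branch $\beta$ passes through $u$. Otherwise $G_u$ would fix two distinct children of some ancestor $z$ of $u$, hence an edge of $T_z$, and would be elementary. Therefore $G_u$ fixes a child of $u$, that is, a vertex of $T_u$. As $T_u$ is minimal it is a point, and so $G_u$ is unsplittable over two-ended subgroups by (M). \qed

\begin{thebibliography}{Bow98}

\bibitem[BH99]{BH}
M.~R. Bridson and A.~Haefliger.
\newblock {\em Metric spaces of non-positive curvature}.
\newblock Grundlehren Math. Wiss. 319, Springer, 1999.

\bibitem[Bow98]{Bow}
B.~H. Bowditch.
\newblock Cut points and canonical splittings of hyperbolic groups.
\newblock {\em Acta Math.}, 180:145--186, 1998.

\bibitem[DP01]{DP}
T.~Delzant and L.~Potyagailo.
\newblock Accessibilit\'e hi\'erarchique des groupes de pr\'esentation finie.
\newblock {\em Topology}, 40:617--629, 2001.

\bibitem[Dun85]{Dun}
M.~J. Dunwoody.
\newblock The accessibility of finitely presented groups.
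\newblock {\em Invent. Math.}, 81:449--457, 1985.

\bibitem[GH90]{GH}
\'E.~Ghys and P.~de~la Harpe, editors.
\newblock {\em Sur les groupes hyperboliques d'apr\`es Mikhael Gromov}.
\newblock Progr. Math. 83, Birkh\"auser, 1990.

\bibitem[GL17]{GL}
V.~Guirardel and G.~Levitt.
\newblock JSJ decompositions of groups.
\newblock {\em Ast\'erisque}, 395, 2017.

\bibitem[Hil21]{Hill}
M.~E. Hill.
\newblock Strong accessibility for hyperbolic groups.
\newblock arXiv:2103.01067, 2021.

\bibitem[LT17]{LT}
L.~Louder and N.~Touikan.
\newblock Strong accessibility for finitely presented groups.
\newblock {\em Geom. Topol.}, 21:1805--1835, 2017.

\bibitem[RS97]{RS}
E.~Rips and Z.~Sela.
\newblock Cyclic splittings of finitely presented groups and the canonical JSJ decomposition.
\newblock {\em Ann. of Math. (2)}, 146:53--109, 1997.

\bibitem[Ser80]{Ser}
J.-P. Serre.
\newblock {\em Trees}.
\newblock Springer, 1980.

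\bibitem[SW79]{ScW}
P.~Scott and C.~T.~C. Wall.
\newblock Topological methods in group theory.
\newblock In {\em Homological group theory}, London Math. Soc. Lecture Note Ser. 36, pages 137--203. Cambridge Univ. Press, 1979.

\bibitem[Vav07]{Vav}
D.~M. Vavrichek.
\newblock Strong accessibility for hyperbolic groups.
\newblock arXiv:math/0701544, 2007.

\end{thebibliography}

\end{document}
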